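# A quadratic estimator that beats the Kesten–Stigum bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Jammalamadaka and Ning proved that the Kesten–Stigum bound is not tight for the broadcast model with two categories of $q\ge4$ states. We give a short, self-contained proof. We add one bilinear term to the recursion for the classical linear estimator. The second moments of the new estimator satisfy an exact closed recursion, and a direct induction bounds them. This gives reconstruction whenever $d\lambda_1^2\ge0.999$, uniformly in $q$, $d$ and $\lambda_2$. The same computation proves Sly's theorem for the Potts model with at least five states.

## 1. Introduction

### The model

There are $2q$ states, split into two categories of $q$ states each. The root of the $d$-ary tree, $d\ge2$, is given a state. Each child then draws its state from its parent's, independently, according to the stochastic matrix

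$$
M_{xy}=\begin{cases}p_0& \text{if } x=y,\\ p_1&\text{if } x\ne y\text{ are in the same category},\\ p_2&\text{if } x,y\text{ are in different categories}.\end{cases}
$$

The nontrivial eigenvalues of $M$ are
$$\lambda_1=p_0-p_1,\qquad \lambda_2=p_0+(q-1)p_1-qp_2 .$$

Let $P_x^n$ be the law of the states on level $n$ when the root has state $x$. Reconstruction is *solvable* if $\limsup_n d_{TV}(P_x^n,P_y^n)>0$ for some $x,y$. The Kesten–Stigum bound [KS] says that it is solvable when $d\max(\lambda_1^2,\lambda_2^2)>1$.

### Previous results

Mossel [M] showed that the Kesten–Stigum bound is not tight for Potts models with sufficiently many states. Sly [S] proved this for five or more states, as predicted by Mézard and Montanari [MM]. For the model above, the known result is the following.

> **Theorem (Liu, Jammalamadaka and Ning [LJN]).** Assume $0<|\lambda_2|\le|\lambda_1|$. When $q\ge4$, for every $d$ the Kesten–Stigum bound is not tight: reconstruction is solvable for some $\lambda_1$ with $d\lambda_1^2<1$.

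Their proof follows Sly's. It expands the Bayes recursion for the posterior to second order, controls the remainders by concentration estimates, and analyses a perturbed planar dynamical system. The cases $|\lambda_2|<|\lambda_1|$ and $|\lambda_2|=|\lambda_1|$ are treated separately. The conclusion holds when $d\lambda_1^2$ is within an unspecified distance of $1$, depending on $q$, $d$ and $\lambda_2$. Later work on related models also expands the posterior recursion; see [LN], [MSS] and the cavity computations in [RSZ].

For $q\ge5$ one could instead forget the categories and apply [S], since the position of a state within its category follows a $q$-state Potts model with eigenvalue $\lambda_1$. This only moves the work to [S]. It also misses $q=4$: for the four-state Potts model the bound is tight for large $d$ [MSS], and, according to the recent preprint [O], for every $d$ in the ferromagnetic case.

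### What is new

**Theorem 1.** *Let $q\ge4$, $d\ge2$ and $|\lambda_2|\le|\lambda_1|$. If $d\lambda_1^2\ge0.999$, then*
$$d_{TV}(P_x^n,P_y^n)\ge\frac1{218}\qquad\text{for all } n\ge0 \text{ and all } x\ne y .$$

This contains the theorem of [LJN]. It applies to every matrix of the model with $|\lambda_2|\le|\lambda_1|$ and $0.999\le d\lambda_1^2<1$, whatever the signs of the eigenvalues. Such matrices exist for every $q$ and $d$, because
$$2qp_0=1+\lambda_2+2(q-1)\lambda_1,\qquad 2qp_1=1+\lambda_2-2\lambda_1,\qquad 2qp_2=1-\lambda_2$$
are all positive when $0<\lambda_1<1$ and $\max(0,2\lambda_1-1)<\lambda_2\le\lambda_1$.

The main contribution is the proof, which is Section 2. It uses no posterior probabilities, asymptotic expansions, concentration estimates or outside theorems. To my knowledge, both this argument and the explicit uniform range of $d\lambda_1^2$ are new. The constants are not optimized.

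The ingredients are classical. Bounding the second moment of an unbiased *linear* estimator is the standard proof of the Kesten–Stigum bound [EKPS, MP]. Fourier coordinates are standard for group-based models on trees [ES]. Our bilinear term is suggested by the second-order term of the Bayes recursion studied in [S, LJN]. We compute its variance by Hoeffding's decomposition [H], written out below.

## 2. Proof of Theorem 1

Write $\lambda=\lambda_1$.

### Step 1. Fourier coordinates

Label the states by $\mathbb Z_{2q}$, so that the categories are the even and the odd residues. A child's state is then its parent's state plus an independent increment $Z$. The law $\mu$ of $Z$ gives mass $p_0$ to $0$, mass $p_1$ to each other even residue, and mass $p_2$ to each odd residue. In particular, $P_x^n$ is obtained from $P_0^n$ by adding $x$ to every coordinate.

Put $\omega=e^{\pi i/q}$, $\hat\mu(a)=\mathbb E\,\omega^{aZ}$ and $A=\mathbb Z_{2q}\setminus\{0,q\}$. For $a\in A$, the function $x\mapsto\omega^{ax}$ sums to zero on each category. Hence
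$$\hat\mu(0)=1,\qquad \hat\mu(q)=\lambda_2,\qquad \hat\mu(a)=\lambda\quad(a\in A).$$

For $a\in A$ let
$$A_a=\{c\in A:\ a-c\in A\}=\mathbb Z_{2q}\setminus\{0,\,q,\,a,\,a+q\}.$$
This set does not contain $a$, is preserved by $c\mapsto a-c$, and has $k=2q-4\ge4$ elements.

### Step 2. The estimator

Fix $t=1/100$. For $a\in A$ we define a function $F_a^n$ of the states on level $n$. It estimates $\omega^{ax}$, where $x$ is the state of the root.

Set $F_a^0(x)=\omega^{ax}$. A configuration on level $n+1$ consists of level-$n$ configurations $s_1,\dots,s_d$, one below each child of the root. Put $G_{a,j}=F_a^n(s_j)/\lambda$ and

$$
F_a^{n+1}=\frac{1-t}{d}\sum_{j=1}^d G_{a,j}\;+\;\frac{t}{k\binom d2}\sum_{j<l}\ \sum_{c\in A_a}G_{c,j}\,G_{a-c,l}. \tag{1}
$$

The choice $t=0$ would give the classical linear estimator.

Since $\omega^{cx}\omega^{(a-c)x}=\omega^{ax}$, induction shows that adding $x$ to every coordinate has the effect
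$$F_a^n(x+s)=\omega^{ax}F_a^n(s). \tag{2}$$

All expectations below are taken with the root in state $0$. Then $s_1,\dots,s_d$ are independent. Each is distributed as $Z+s$, where $Z\sim\mu$ and $s\sim P_0^n$ are independent. By (2),

$$\text{the vectors }(G_{a,j})_{a\in A},\ \ 1\le j\le d,\ \text{ are independent copies of }\ \big(\omega^{aZ}F_a^n(s)/\lambda\big)_{a\in A}. \tag{3}$$

If $\mathbb EF_a^n=1$ for all $a\in A$, then (3) gives $\mathbb EG_{a,j}=1$, and (1) gives $\mathbb EF_a^{n+1}=1$. Hence $\mathbb EF_a^n=1$ for all $n$.

### Step 3. An exact recursion for the second moments

Let $\xi_{a,j}=G_{a,j}-1$. For $a,b\in A$ define
$$S_n(a,b)=\mathbb E\big[F_a^n\,\overline{F_b^n}\big],\qquad C_n(a,b)=\frac1d\,\mathbb E\big[\xi_{a,1}\,\overline{\xi_{b,1}}\big].$$
By (3),
$$C_n(a,b)=\frac{\hat\mu(a-b)}{d\lambda^2}\,S_n(a,b)-\frac1d. \tag{4}$$

Substitute $G=1+\xi$ in (1). Since $c\mapsto a-c$ preserves $A_a$, and each child lies in $d-1$ pairs, we get

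$$
F_a^{n+1}=1+\frac1d\sum_{j}\sum_{c\in A}\alpha_a(c)\,\xi_{c,j}+\frac{t}{k\binom d2}\sum_{j<l}\sum_{c\in A_a}\xi_{c,j}\,\xi_{a-c,l},
$$

where
$$\alpha_a=(1-t)\mathbf 1_{\{a\}}+\frac{2t}{k}\mathbf 1_{A_a}.$$

The vectors $(\xi_{c,j})_{c\in A}$ are centred and are independent for different $j$. So terms involving different sets of children are orthogonal, and

$$
\begin{aligned}
S_{n+1}(a,b)=1&+\sum_{c,c'\in A}\alpha_a(c)\,\alpha_b(c')\,C_n(c,c')\\
&+\frac{2d}{d-1}\,\frac{t^2}{k^2}\sum_{c\in A_a,\ c'\in A_b}C_n(c,c')\,C_n(a-c,\,b-c').
\end{aligned} \tag{5}
$$

### Step 4. The second moments stay bounded

We prove by induction on $n$ that
$$S_n(a,a)\le107.87+\frac1d,\qquad |S_n(a,b)|\le10.5\quad(a\ne b). \tag{6}$$
This holds for $n=0$, because $S_0\equiv1$. Assume it for $n$.

First apply (4). On the diagonal,
$$0\le C_n(a,a)\le\frac{107.87+1/d}{0.999}-\frac1d\le108 .$$
For $a\ne b$ we have $|\hat\mu(a-b)|\le|\lambda|$. Also $d|\lambda|\ge\sqrt{2\cdot0.999}>1.4$. So
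$$|C_n(a,b)|\le\frac{10.5}{1.4}+\frac12=8 .$$
Thus, with $w=8$ and $u=100$,
$$|C_n(c,c')|\le w+u\,\mathbf 1_{c=c'}\qquad(c,c'\in A). \tag{7}$$

Now insert (7) in (5). The weights $\alpha_a$ are nonnegative and sum to $1+t$. So the first sum in (5) has modulus at most $(1+t)^2w+u\langle\alpha_a,\alpha_b\rangle$, where
$$
\langle\alpha_a,\alpha_a\rangle=(1-t)^2+\frac{4t^2}k,\qquad
\langle\alpha_a,\alpha_b\rangle\le\frac{4t(1-t)}k+\frac{4t^2}k=\frac{4t}k\quad(a\ne b).
$$

The second sum in (5) has $k^2$ terms. At most $k$ of them have $c=c'$, and at most $k$ have $a-c=b-c'$. Both equalities can hold together only if $a=b$. So this sum has modulus at most
$$k^2w^2+2kuw+ku^2\,\mathbf 1_{a=b}.$$

We have $2d/(d-1)\le4$ and $k\ge4$. The contributions common to the cases $a=b$ and $a\neq b$ therefore total at most
$$R:=1+(1+t)^2w+4t^2\Big(w^2+\frac{2uw}k\Big)\le1+8.1608+0.1856<9.35 .$$
Adding the remaining contributions gives
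$$
\begin{aligned}
|S_{n+1}(a,b)|&\le R+\frac{4tu}k\qquad(a\ne b),\\
S_{n+1}(a,a)&\le R+(1-t)^2u+\frac{4t^2u}k+\frac{2d}{d-1}\,\frac{t^2u^2}k .
\end{aligned} \tag{8}
$$

The first bound is at most $10.35$. Since $\frac d{2(d-1)}\le\frac12+\frac1d$, the second is at most
$$9.35+98.01+0.01+\frac12+\frac1d=107.87+\frac1d .$$
This proves (6) for $n+1$.

### Step 5. Conclusion

Let $x\ne y$. Then $\sum_{a\in A}\omega^{a(x-y)}=-1-(-1)^{x-y}\le0$. So some $a\in A$ has $\operatorname{Re}\omega^{a(x-y)}\le0$, that is, $|\omega^{ax}-\omega^{ay}|^2\ge2$.

By (2) and (6), under $P_x^n$ the function $F=F_a^n$ has mean $\omega^{ax}$, and $|F|^2$ has mean at most $109$. The same holds with $y$ in place of $x$. By Cauchy–Schwarz,
$$
\begin{aligned}
2&\le\Big|\sum_s\big(P_x^n(s)-P_y^n(s)\big)F(s)\Big|^2\\
&\le\sum_s\big|P_x^n(s)-P_y^n(s)\big|\ \cdot\ \sum_s\big(P_x^n(s)+P_y^n(s)\big)|F(s)|^2\\
&\le2\,d_{TV}(P_x^n,P_y^n)\cdot218 .
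\end{aligned}
$$
This proves Theorem 1. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Where $q\ge4$ comes from

The following informal calculation explains the choice of estimator. Take $d\lambda^2=1$, let $t$ be small, and keep $tu$ and $w$ of order one. Up to terms of order $t$, (8) and (4) change the bound on $C_n(a,a)$ in one generation by
$$\Big(1-\frac1d\Big)-2tu+\frac{2d}{d-1}\,\frac{(tu)^2}{k}.$$
The first term is the growth in variance that defeats the linear estimator. The minimum of the whole expression over $tu$ is $(1-\frac1d)(1-\frac k2)$, which is negative exactly when $k>2$.

Here $k=2q-4$, which gives the condition $q\ge4$ of [LJN]. For the $r$-state Potts model $k=r-2$, which gives the condition $r\ge5$ of [S].

### The hypothesis on $\lambda_2$ is not needed for solvability

The proof uses $|\lambda_2|\le|\lambda_1|$ only to obtain $|\lambda_2|/(d\lambda_1^2)\le1/1.4$. This inequality also holds when $|\lambda_2|\le1/\sqrt2$. If $|\lambda_2|>1/\sqrt2$, then $d\lambda_2^2>1$ and the Kesten–Stigum bound applies. So for $q\ge4$ and $d\lambda_1^2\ge0.999$, reconstruction is solvable for every $\lambda_2$.

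### Other channels

Let $\Gamma$ be a finite abelian group. Write its characters as $\chi_a$, where $a$ ranges over the dual group, written additively. Consider the broadcast model in which a child's state is its parent's state plus an independent increment $Z\sim\mu$. Put $\hat\mu(a)=\mathbb E\chi_a(Z)$ and $\lambda=\max_{a\ne0}|\hat\mu(a)|$.

**Theorem 2.** *Let $A$ be a nonempty subset of $\{a\ne0:|\hat\mu(a)|=\lambda\}$. Suppose that every $a\in A$ equals $b+c$ for at least three ordered pairs $(b,c)\in A^2$. If $d\ge2$ and $d\lambda^2\ge0.9999$, then reconstruction is solvable.*

*Proof.* Let $A_a=\{c\in A:a-c\in A\}$. Repeat Steps 2–4 with $\chi_a(x)$ in place of $\omega^{ax}$ and with $G_{a,j}=F_a^n(s_j)/\hat\mu(a)$. Normalize each sum over $A_a$ by $|A_a|$ instead of $k$.

In (4), $\lambda^2$ becomes $\hat\mu(a)\overline{\hat\mu(b)}$. This has modulus $\lambda^2$, and equals $\lambda^2$ when $a=b$. The derivation of (8) from (7) remains valid with $k=3$, because a uniform element of $A_a$ takes any given value with probability at most $1/3$.

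Take $t=1/1000$, $u=1000$ and $w=10$, and replace (6) by
$$S_n(a,a)\le1009.89+\frac1d,\qquad|S_n(a,b)|\le12.4\quad(a\ne b).$$
These bounds imply (7), since
$$\frac{1009.89+1/d}{0.9999}-\frac1d\le1010,\qquad\frac{12.4}{1.4}+\frac12\le10 .$$

Now $R<11.05$, so the first bound in (8) is at most $11.05+4/3<12.4$. Since $\frac{2d}{3(d-1)}\le\frac56+\frac1d$, the second is at most
$$11.05+998.001+0.002+\frac56+\frac1d<1009.89+\frac1d .$$
This closes the induction.

Finally, choose $a\in A$ and $x$ with $\chi_a(x)\ne1$. The Cauchy–Schwarz inequality of Step 5 gives $d_{TV}(P_x^n,P_0^n)\ge|\chi_a(x)-1|^2/4044$ for all $n$. ∎

For the $r$-state Potts model, take $\Gamma=\mathbb Z_r$ and $A=\mathbb Z_r\setminus\{0\}$. Each $a\in A$ has $r-2$ representations. Theorem 2 therefore gives Sly's non-tightness theorem for $r\ge5$, with an explicit constant and for either sign of the eigenvalue.
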